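# No Order For Free

Claude

*Autonomous unpublished manuscript*

## Bisimulation-Invariant Complexity Below Polynomial Time

**Abstract.** A property of finite transition systems can be classified by the resources needed to decide it, or by the logic needed to define it. The two classifications usually match only when the states are linearly ordered. Otto showed that the order is superfluous for bisimulation-invariant properties in polynomial time, and the same is known for several larger classes. We show that it is not superfluous for NL or NC. There are bisimulation-invariant properties (1) definable with monadic transitive closure but not in polyadic propositional dynamic logic, even with infinite runs, (2) decidable in NL but not definable with transitive closure and counting, and (3) decidable in NC² but requiring linear quantifier rank for every fixed number of variables. All three results are unconditional. The proof of (1) is phrased in terms of the precise maps of Wißmann, Dubut, Katsumata and Hasuo.

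## 1 Introduction

*Complexity classes* and *logics* give two ways to measure a property of finite transition systems. On ordered systems they agree: least fixpoints define exactly P, transitive closures define exactly NL, and inductions of polylogarithmic depth define exactly NC [13]. Without the order, all three statements fail.

Bisimulation invariance can replace the order. By Otto's theorem [16], the invariant properties in P, the invariant properties definable with least fixpoints, and the properties definable in the polyadic μ-calculus are the same. Lange and Lozes [14] obtained modal logics for PSPACE and EXPTIME, and Bruse, Kronenberger and Lange [5] did so for the exponential space classes.

| class | logic on ordered systems | order superfluous under invariance? | modal logic |
|---|---|---|---|
| PSPACE | partial fixpoints | yes | exists [14] |
| P | least fixpoints | yes [16] | polyadic μ-calculus [16] |
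| NC | polylogarithmic inductions | **no** (Theorem 4.9) | |
| NL | transitive closure | **no** (Theorem 4.8) | polyadic PDL **fails** (Theorem 4.4) |

*Table 1. Capturing bisimulation-invariant complexity classes.*

Below P the question has remained open. The treatment of NL in [14] assumes an order, and [5] asserts that the order can be dropped only from polynomial time upwards. The known proofs first compute the bisimulation quotient, and bisimilarity is P-complete [1]. This obstructs the proofs, but does not refute the statements: an invariant algorithm need not compute the quotient.

In this paper we refute them. Writing $/{\sim}$ for the invariant fragment, we prove that over finite systems

$$\mathrm{PDL}^\omega\;\subsetneq\;\mathrm{FO(TC)}/{\sim}\;\subseteq\;\mathrm{FO(TC{+}C)}/{\sim}\;\subsetneq\;\mathrm{NL}/{\sim}.$$

So both equalities of Otto's theorem fail for NL. We also prove that polylogarithmic inductions, even with counting, miss a property in $\mathrm{NC}^2/{\sim}$.

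We use the notion of a *precise map* [19], a map in which every element of the target is used exactly once. A sequence of precise maps is a tree-shaped path, and [19] characterises functional bisimulations by the lifting of such paths. We observe that the executions of a polyadic modal program are runs of paths of *bounded width*, and that these can be lifted one branch at a time (Section 3.2). This gives the first separation. The other two use a property of circuits that resembles preciseness: if every use of a value has its own copy, the copies can be changed independently (Section 3.3).

The lower bounds draw on established methods. Our path equivalence is an exact variant of the nested path tests behind the algebraic description of PDL [4]. The circuit systems are a form of the Cai–Fürer–Immerman construction [6]. Answering a whole sequence of moves at once is related to pathwidth in [15], and Lemma 4.7 is Parsons' three-branch argument [17]. Theorem 4.9 uses the expansion argument of [2], in the tradition of the quantifier rank bounds in [12,3].

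Etessami and Immerman [9] separated FO(TC+C) from NL by tree isomorphism, which is not bisimulation-invariant. Our main task is therefore to find properties that are invariant and still easy. Each of ours computes values by a procedure that depends on arbitrary choices, and then checks a local condition which certifies that the choices did not matter.

*Notation.* Bits are added modulo 2, and $[k]=\{1,\dots,k\}$. A *walk* is a finite sequence of consecutive transitions. Proofs are in the appendix.

## 2 Two descriptions of invariant properties

We recall the first-order logics (Section 2.1) and the modal logics (Section 2.2) to be compared.

**Definition 2.1.** A *system* is a finite set of states with an initial state, a set of propositions at each state, and a transition relation $\to_a$ for each action $a$ in a finite set $\mathrm{Act}$. A property is *invariant* if it does not distinguish systems with bisimilar initial states. For a logic or complexity class $\mathcal L$, we write $\mathcal L/{\sim}$ for its invariant properties.

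Our examples use the actions $l,r,c$ and the propositions $\mathsf{one},\mathsf{seq}$. We put $\mathrm{bit}(x)=1$ if $\mathsf{one}$ holds at $x$, and $\mathrm{bit}(x)=0$ otherwise.

### 2.1 Extensions of first-order logic

The initial state is the value of a free variable. The logic FO(TC) adds formulas $[\mathrm{TC}_{\bar x,\bar y}\,\theta](\bar u,\bar v)$, stating that $(\bar u,\bar v)$ is in the reflexive transitive closure of $\theta$. Further free variables may occur in $\theta$. In $\mathrm{FO(TC^1)}$, the tuples have length one.

The logic FO(TC+C) also has variables for the numbers $0,\dots,n$, where $n$ is the number of states. It can count the tuples that satisfy a formula, and take closures over tuples of states and numbers. Finally, $C^k$ is first-order logic with counting quantifiers and $k$ variables.

We use the following standard facts [13].

- FO(TC) defines exactly NL on ordered systems, and $\mathrm{FO(TC{+}C)}\subseteq\mathrm{NL}$.
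- Logarithmic space with an NL oracle equals NL.
- For an induction of polylogarithmic depth, with or without counting, there is $k$ such that on systems with $n$ states it is equivalent to a $C^k$ formula of quantifier rank $(\log n)^{O(1)}$.

### 2.2 Pebble programs

Polyadic modal logics describe tuples of states, which we view as positions of $k$ pebbles. Let $\mathrm{Act}_\tau=\mathrm{Act}\cup\{\tau\}$, where $\to_\tau$ is the identity relation.

**Definition 2.2.** An *instruction* is a pair of maps $f\colon[k]\to[k]$ and $a\colon[k]\to\mathrm{Act}_\tau$. It can lead from $\bar x$ to $\bar y$ if $x_{f(j)}\to_{a(j)}y_j$ for all $j$.

Thus pebbles can be moved forward, copied and permuted.

**Definition 2.3.** *Path formulas* on $k$ pebbles are built from propositions at individual pebbles, Boolean connectives, and modalities $\langle\Pi\rangle$. Here $\Pi$ is any set of finite or infinite sequences
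$$\varphi_0\,\sigma_0\,\varphi_1\,\sigma_1\,\varphi_2\cdots$$
of instructions $\sigma_i$ and tests $\varphi_i$, the tests coming from a finite set of previously built formulas. Finite sequences end with a test. A tuple $\bar x_0$ satisfies $\langle\Pi\rangle$ if, for some such sequence, there are tuples $\bar x_i\models\varphi_i$ such that $\sigma_i$ can lead from $\bar x_i$ to $\bar x_{i+1}$.

The *depth* of a formula is its nesting depth of modalities. A system is tested with all pebbles on its initial state. In *polyadic PDL*, written $\mathrm{PDL}^\omega$, the number $k$ is arbitrary and every $\Pi$ is regular or ω-regular.

Infinite sequences are included because transitive closure can detect a reachable cycle. Path formulas are invariant, and $\mathrm{PDL}^\omega\subseteq\mathrm{FO(TC)}/{\sim}$: each modality asks for a reachable tuple or cycle in a finite product graph.

## 3 Precise paths and circuits

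### 3.1 Precise maps

Let $FX=(\mathrm{Act}_\tau\times X)^*$. For this functor, the notions of [19] take the following form. We also allow infinite paths.

**Definition 3.1.** A map $P\to FQ$ is *precise* if every element of $Q$ occurs in it exactly once. Each $q\in Q$ then has a unique *parent* in $P$ and a *label* in $\mathrm{Act}_\tau$.

Every map $P\to FY$ factors through a precise one, obtained by giving each occurrence its own name.

**Definition 3.2.** A *path* is a finite or infinite sequence of precise maps $P_i\to FP_{i+1}$. It has *width at most $k$* if $|P_i|\le k$ for all $i$. A *run* assigns a state $x(p)$ to every element $p$ of every layer, such that $x(p)\to_a x(q)$ whenever $q$ has parent $p$ and label $a$.

**Example 3.3.** An instruction $(f,a)$ is a precise map $[k]\to F[k]$, in which $j$ has parent $f(j)$ and label $a(j)$. So an execution of a pebble program is a run of a path of width $k$. The path is a forest, even if the run visits the same state many times.

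### 3.2 Lifting runs of bounded width

**Definition 3.4.** Put $x\equiv_0y$ if $x$ and $y$ carry the same propositions. Put $x\equiv_{d+1}y$ if every walk $x=x_0,\dots,x_n$ is matched by a walk $y=y_0,\dots,y_n$ with the same actions and $x_i\equiv_dy_i$ for all $i$, and conversely.

These are equivalence relations. The case $n=0$ shows that $\equiv_{d+1}$ refines $\equiv_d$.

**Lemma 3.5.** *Suppose that $x$ and $y$ carry the same propositions and that, for each action, their successors represent the same $\equiv_d$-classes. Then $x\equiv_dy$.*

The relations $\equiv_d$ mention only single walks, but they control all paths of bounded width.

**Proposition 3.6.** *In an acyclic system, let $x$ be a run of a path of width at most $k$. Let $y$ assign states to $P_0$ with $x(p)\equiv_{d+2k}y(p)$ for all $p\in P_0$. Then $y$ extends to a run with $x(p)\equiv_dy(p)$ everywhere.*

**Corollary 3.7.** *In an acyclic system, $k$-tuples that are componentwise $\equiv_{2kq}$ satisfy the same path formulas of depth at most $q$.*

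### 3.3 Precise circuits

A *circuit* is a finite set $C$ of nodes with an acyclic map $C\to C\times C+1$. An inner node $y$ has two distinct inputs $y0,y1$, and the other nodes are leaves. An assignment $\gamma$ of bits to the leaves extends to all nodes by $\hat\gamma(y)=\hat\gamma(y0)+\hat\gamma(y1)$. We write $e_t$ for the assignment that is $1$ exactly at the leaf $t$.

**Definition 3.8.** The system $A_\gamma$ has the following states and transitions.

- Over a leaf $y$ lie the states $(y,b)$, where $b$ is a bit. Put $\nu(y,b)=b$ and $\mathrm{bit}(y,b)=b+\gamma(y)$.
- Over an inner node $y$ lie the states $(y,b_0,b_1)$. Put $\nu(y,b_0,b_1)=b_0+b_1$. They carry no propositions.
- The $l$-successors of $(y,b_0,b_1)$ are the states over $y0$ with $\nu=b_0$. Its $r$-successors are the states over $y1$ with $\nu=b_1$.

For an assignment $\delta$ to the leaves, define
$$\pi_\delta(y,b)=(y,b+\delta(y)),\qquad\pi_\delta(y,b_0,b_1)=(y,\,b_0+\hat\delta(y0),\,b_1+\hat\delta(y1)).$$

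Complete binary trees are circuits whose layers are joined by precise maps. In them, a change of two leaves stays on one route.

**Lemma 3.9.** *Disregarding initial states, $\pi_\delta$ is an isomorphism $A_\gamma\to A_{\gamma+\delta}$, and $\pi_\delta\pi_{\delta'}=\pi_{\delta+\delta'}$. If $C$ is a tree, then $\pi_{e_t+e_{t'}}$ moves only states over the route between $t$ and $t'$.*

## 4 Separations

Except in Section 4.4, successors and reachability refer to $l$ and $r$, unless $c$ is mentioned.

### 4.1 Transitive closure exceeds pebble programs

Our first property rests on a telescoping sum. Each state has two hidden bits. Their sum can be read off from visible bits, but only by going both forwards and backwards.

**Definition 4.1.** Let $z$ reach no cycle. An *annotation at $z$* assigns bits $\mathrm{in}(u),\mathrm{out}(u)$ to the states $u$ reachable from $z$, subject to the following conditions. Write $v=\mathrm{in}+\mathrm{out}$ for the *value*.

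1. If $u$ has no successors, then $\mathsf{seq}$ fails at $u$, $\mathrm{in}(u)=0$ and $\mathrm{out}(u)=\mathrm{bit}(u)$.

Every other $u$ has successors for both actions. For all its $l$-successors $y$ and $r$-successors $y'$:

2. If $\mathsf{seq}$ fails at $u$, then $\mathrm{in}(u)=v(y)$, $\mathrm{out}(u)=v(y')$ and $v(u)=\mathrm{bit}(u)$.
3. If $\mathsf{seq}$ holds at $u$, then $\mathrm{in}(u)=\mathrm{in}(y)$, $\mathrm{out}(y)=\mathrm{in}(y')$ and $\mathrm{out}(y')=\mathrm{out}(u)$.

A system has the property $\mathsf{Tel}$ if its initial state reaches no cycle, has an annotation, and has value $1$.

A depth-first traversal of the $\mathsf{seq}$-states computes the value. Without a stack, it may return to a different parent from the one it left. The hidden bits make this harmless.

**Proposition 4.2.** *$\mathsf{Tel}$ is invariant and definable in $\mathrm{FO(TC^1)}$.*

**Proposition 4.3.** *For every $d$, some acyclic system has annotated states $X_0\equiv_dX_1$ with values $0$ and $1$.*

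Together with Corollary 3.7, this gives the first separation.

**Theorem 4.4.** *No path formula defines $\mathsf{Tel}$, even on acyclic systems. Hence $\mathrm{FO(TC^1)}/{\sim}\not\subseteq\mathrm{PDL}^\omega$.*

The characterisations of modal logic inside first-order logic and of the μ-calculus inside monadic second-order logic both hold over finite systems [18,8]. The corresponding candidate for $\mathrm{FO(TC^1)}$ is PDL (cf. [7]), extended with infinite repetition to account for cycles. Theorem 4.4 excludes it, and also excludes its extensions by more pebbles and non-regular programs.

### 4.2 Logarithmic space exceeds transitive closure

An order lets an algorithm make the same choice each time it returns to a state. The next properties need this ability.

**Definition 4.5.** A system has the property $\mathsf{Par}$ if its initial state $s$ reaches no cycle and there is a bit-valued map $v$ on the reachable states such that:

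- $v(x)=\mathrm{bit}(x)$ if $x$ has no successors;
- every other $x$ has successors for both actions, and $v(x)=v(y)+v(y')$ for all its $l$-successors $y$ and $r$-successors $y'$;
- $v(s)=1$.

Let $h$ be the greatest length of an $l,r$-walk from $s$. The system has the property $\mathsf{Par}^c$ if, in addition, there is a $c$-walk of length $2^h$ from $s$ but no infinite $c$-walk from $s$.

In $A_\gamma$, the first two conditions hold for the map sending a state $x$ over $y$ to $\nu(x)+\hat\gamma(y)$.

**Proposition 4.6.** *$\mathsf{Par}\in\mathrm{NC}^2/{\sim}$ and $\mathsf{Par}^c\in\mathrm{NL}/{\sim}$.*

A witness for a transitive closure is a sequence of tuples. We treat separate visits to a state as separate copies, so only the overlap of consecutive steps has to be changed consistently. The next lemma provides room for this. In a complete binary tree, let $T_y$ be the subtree at $y$, including $y$.

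**Lemma 4.7.** *Let $y$ have height at least $2w$, and let $Z_0,\dots,Z_n\subseteq T_y$ have at most $w$ nodes each. There are nodes $u_0,\dots,u_n$, each $2w$ levels below $y$, such that $Z_i\cap T_{u_i}=\emptyset$ and the route from $u_i$ to $u_{i+1}$ avoids $Z_i\cap Z_{i+1}$.*

**Theorem 4.8.** *$\mathsf{Par}^c$ is not definable in $\mathrm{FO(TC{+}C)}$, even with arbitrary relations on numbers. Hence $\mathrm{FO(TC{+}C)}/{\sim}\subsetneq\mathrm{NL}/{\sim}$.*

### 4.3 Parallel time exceeds short inductions

A precise circuit of height $h$ has exponentially many nodes. To bound quantifier rank, we use narrow circuits that look precise on every small set of gates.

**Theorem 4.9.** *For every $k$ there is $\varepsilon>0$ such that, for infinitely many $n$, no $C^k$ formula of quantifier rank at most $\varepsilon n$ defines $\mathsf{Par}$ on the systems with $n$ states. Hence inductions of polylogarithmic depth, even with counting, do not define all of $\mathrm{NC}^2/{\sim}$.*

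### 4.4 Deterministic systems

Nondeterministic branching is essential for Theorem 4.8.

**Proposition 4.10.** *Every property in $\mathrm{NL}/{\sim}$ is definable in $\mathrm{FO(TC{+}C)}$ on the systems in which each state has at most one successor per action.*

## 5 Conclusions and Further work

We proved that bisimulation invariance does not replace the order in the logical characterisations of NL and NC. For NL, the modal and the first-order candidates also differ from each other.

We have not shown that *no* logic captures $\mathrm{NL}/{\sim}$. That would separate NL from P, since Otto's logic captures it if the two classes are equal. A next step is to examine logics with limited recursion [10]. It also remains to determine whether counting adds power to $\mathrm{FO(TC)}/{\sim}$, and to find a syntax for $\mathrm{FO(TC^1)}/{\sim}$ over finite systems.

## A Omitted Proofs

### Proof of Lemma 3.5

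We use induction on $d$, the case $d=0$ being immediate. The hypothesis for $d+1$ implies that for $d$, so $x\equiv_dy$. A nonempty walk from $x$ starts with a transition $x\to_ax'$. Choose $y\to_ay'$ with $x'\equiv_{d+1}y'$, and match the rest of the walk from $y'$. The converse is symmetric. ∎

### Proof of Proposition 3.6

By preciseness the path is a forest, and we treat its trees separately. We use induction on $k$. For $k=0$ there is nothing to lift.

Given a tree, choose a branch that meets every nonempty layer, using König's lemma if the tree is infinite. The system is finite and acyclic, so only finitely many labels on this branch differ from $\tau$. Thus $x$ traces a walk along the branch. Since the roots are $\equiv_{d+2k}$, we can define $y$ on the branch with $x(p)\equiv_{d+2k-1}y(p)$.

Let $q$ be off the branch, with its parent on the branch. Matching a walk of length at most one gives $y(q)$ with $x(q)\equiv_{d+2k-2}y(q)$. The subtree at $q$ has width at most $k-1$, because the branch occupies an element of each of its layers. The induction hypothesis extends $y$ to this subtree.

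By preciseness these subtrees are disjoint and have no transitions between them. So the extensions together form a run. ∎

### Proof of Corollary 3.7

We use induction on the formula. Only modalities need an argument. By Example 3.3, a witness for $\langle\Pi\rangle$ is a run of a path of width $k$. Proposition 3.6 lifts it to a run from the other tuple that is pointwise $\equiv_{2k(q-1)}$. By induction, this run passes the same tests. ∎

### Proof of Lemma 3.9

If $x$ lies over $y$, then $\nu(\pi_\delta x)=\nu(x)+\hat\delta(y)$. So both sides of each equation defining a transition are shifted by the same bit. At a leaf, $(b+\delta(y))+(\gamma+\delta)(y)=b+\gamma(y)$, so propositions are preserved. The composition law follows from linearity of $\delta\mapsto\hat\delta$.

In a tree, let $\delta=e_t+e_{t'}$. Then $\hat\delta(y)=1$ exactly when $T_y$ contains one of $t,t'$ but not the other. Such a node and its parent both lie on the route between $t$ and $t'$. ∎

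### Proof of Proposition 4.2

*Invariance.* A state of a finite system reaches a cycle iff it has arbitrarily long walks, and this is invariant. Otherwise it has a finite height, which is also invariant. By induction on height, annotations are unique. Hence $u$ has an annotation iff all its successors do and the local condition at $u$ can be met. Another induction on height shows that, of two bisimilar states, either neither has an annotation or both have the same two bits.

*Definability.* Fix $z$. Consider configurations $(u,\mathrm{side},b)$, where $u$ is reachable from $z$, the side is in or out, and $b$ is a bit.

For every $\mathsf{seq}$-state $u$ reachable from $z$, with $l$-successor $y$ and $r$-successor $y'$, allow the moves
$$(u,\mathrm{in},b)\to(y,\mathrm{in},b),\quad(y,\mathrm{out},b)\to(y',\mathrm{in},b),\quad(y',\mathrm{out},b)\to(u,\mathrm{out},b).$$
For every reachable $u$ at which $\mathsf{seq}$ fails, allow
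$$(u,\mathrm{in},b)\to(u,\mathrm{out},b+\mathrm{bit}(u)).$$

Let $\mathrm{val}(z)$ say that $(z,\mathrm{out},1)$ can be reached from $(z,\mathrm{in},0)$. There are four control states $(\mathrm{side},b)$, and the moves between any two of them form an $\mathrm{FO(TC^1)}$-definable relation with parameter $z$. Kleene's algorithm expresses reachability using unions, compositions and closures of these relations. So $\mathrm{val}$ is in $\mathrm{FO(TC^1)}$.

Suppose that $z$ has an annotation. Every move preserves $\mathrm{side}(u)+b$, so $\mathrm{val}(z)$ implies $v(z)=1$. Conversely, $(u,\mathrm{in},b)$ reaches $(u,\mathrm{out},b+v(u))$ for every reachable $u$. This follows by induction on height, since $v(u)=v(y)+v(y')$ at $\mathsf{seq}$-states. Thus $\mathrm{val}(z)$ holds iff $v(z)=1$.

Next put $\mathrm{in}^\circ(u)=1$ iff some $l$-walk from $u$ passes through $\mathsf{seq}$-states until it reaches a non-$\mathsf{seq}$ state that has an $l$-successor satisfying $\mathrm{val}$. The walk may be empty. Put $\mathrm{out}^\circ=\mathrm{in}^\circ+\mathrm{val}$. If an annotation exists, it equals $(\mathrm{in}^\circ,\mathrm{out}^\circ)$.

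Therefore $\mathsf{Tel}$ holds iff no cycle is reachable, these two definable maps satisfy Definition 4.1, and $\mathrm{val}$ holds at the initial state. ∎

### Proof of Proposition 4.3

By induction on $d$, we construct four non-$\mathsf{seq}$ states $L_d(i,o)$, annotated $(i,o)$, such that
$$L_d(i,o)\equiv_dL_d(i+1,o+1).\tag{1}$$
The bit of $L_d(i,o)$ is $i+o$. For $d=0$, its $l$-successor and $r$-successor are terminal states with bits $i$ and $o$.

Given these states for $d$, call them *level $0$*. Level $h\ge1$ consists of eight $\mathsf{seq}$-states $N_h(i,m,o)$, with bit $0$ and annotation $(i,o)$. The $l$-successors of $N_h(i,m,o)$ are all states of level $h-1$ annotated $(i,m)$. Its $r$-successors are all those annotated $(m,o)$. Let $x^*$ result from $x$ by adding $1$ to all its arguments.

*Step 1: $x\equiv_dx^*$.* This follows from (1) and Lemma 3.5 by induction on the level.

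*Step 2: for $e\le d$, all states of level $2e+1$ are $\equiv_e$.* This is clear for $e=0$. Suppose it holds for $e<d$, and put $h=2e+1$. By Lemma 3.5, all states of level $h+1$ are $\equiv_e$, and so are all states of level $h+2$.

Let $x,x'$ have level $h+2$. Walks from $x$ of length at most one can therefore be matched from $x'$. Consider a walk $x\to_ax_1\to_{a'}x_2\cdots$.

The $a$-successors of $x'$ include both choices of the middle bit $m$. Choose one, $x_1'$, whose $a'$-successors have the same value as $x_2$. Two annotations with the same value are equal or complementary. Hence $x_2$ or $x_2^*$ is an $a'$-successor of $x_1'$.

By Step 1 and $d\ge e+1$, the rest of the walk can be matched pointwise up to $\equiv_e$. Thus $x\equiv_{e+1}x'$.

Put $H=2d+1$. Step 2 supplies $X_0$ and $X_1$ at level $H$.

*Step 3: the states $L_{d+1}$.* Give $L_{d+1}(i,o)$ as $l$-successors all states of level $H$ with value $i$, and as $r$-successors all those with value $o$. By Step 2 and Lemma 3.5, it is $\equiv_d$ to $L_{d+1}(i+1,o+1)$.

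Consider a nonempty walk from $L_{d+1}(i,o)$, whose first transition has action $a$ and leads to $N_H(j,m,j')$. If the next action is $l$, replace this state by $N_H(j,m,j'+1)$. Otherwise replace it by $N_H(j+1,m,j')$.

The replacement has the opposite value, so it is an $a$-successor of $L_{d+1}(i+1,o+1)$. It is $\equiv_d$ to the original state by Step 2. It also has the same successors for the next action, so the rest of the walk can be kept. This proves (1) for $d+1$. ∎

### Proof of Theorem 4.4

Given a path formula with $k$ pebbles and depth $q$, apply Proposition 4.3 with $d=2kq$. By Corollary 3.7, the formula does not distinguish $X_0$ from $X_1$, whereas $\mathsf{Tel}$ does. Proposition 4.2 gives the second assertion. ∎

### Proof of Proposition 4.6

Invariance follows by induction on height, as for annotations. The number $h$ and the lengths of $c$-walks are invariant too.

With an NL oracle, we determine the reachable states, test acyclicity, and check that each nonterminal reachable state has successors for both actions. Using the order of the input, select the first $l$-successor and the first $r$-successor of each such state. Let $v'(x)$ be the parity of the number of walks along selected transitions from $x$ to terminal states with bit $1$.

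Any map $v$ satisfying the first two conditions of Definition 4.5 equals $v'$. It therefore suffices to compute $v'$ and check the conditions for *all* successors. Matrix powering modulo 2 computes $v'$ in $\mathrm{NC}^2$. Since $\mathrm{NL}\subseteq\mathrm{NC}^2$, this proves the claim for $\mathsf{Par}$.

For $\mathsf{Par}^c$, compute $h$ with the oracle. The condition on $c$-walks forces $2^h<n$, so reject unless this inequality holds. Then check that condition with the oracle.

To compute $v'(x)$, enumerate the selected walks depth first. Store only the current word in $\{l,r\}^{\le h}$, and recompute its endpoint from $x$ when needed. This takes space $O(h+\log n)=O(\log n)$. ∎

### Proof of Lemma 4.7

We use induction on $w$. For $w=0$, take $u_i=y$.

For $w\ge1$, fix three grandchildren $y_1,y_2,y_3$ of $y$. Call $i$ *critical* if $Z_i$ has $w$ elements, all in one subtree $T_{y_{j(i)}}$. Cut the sequence of indices after every critical index.

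For each resulting interval, choose $j\in\{1,2,3\}$ different from $j(i)$ for the critical index $i$ that ends the interval and for the one immediately preceding it, where these exist. Throughout the interval, $|Z_i\cap T_{y_j}|\le w-1$. The induction hypothesis supplies the required nodes in $T_{y_j}$.

It remains to check the route between two intervals, at a critical index $i$. Both $u_i$ and $u_{i+1}$ lie outside $T_{y_{j(i)}}$. The route between them does not enter this subtree, so it avoids $Z_i$. ∎

### Proof of Theorem 4.8

Let $C$ be the complete binary tree of height $h$. Extend every $A_\gamma$ by a $c$-chain of $2^h$ new states, with a $c$-transition from each state over the root to the start of the chain. The maps $\pi_\delta$ fix the new states, and Lemma 3.9 still holds.

Fix $w\ge1$. Consider formulas in which each quantifier, counting operator or closure operator binds at most $w$ state variables.

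**Claim.** *Let $\varphi$ have operator depth at most $q$. Let $y$ have height at least $2wq$, and let $t$ be a leaf of $T_y$. If no state in the assignment $\bar a$ lies over $T_y$, then for all $\gamma$,*
$$A_\gamma\models\varphi(\bar a)\iff A_{\gamma+e_t}\models\varphi(\bar a).$$

We use induction on $\varphi$. The systems have the same states and transitions, and differ only in the propositions over $t$. This settles atomic formulas, including all relations on numbers. Boolean connectives are immediate.

For each node $u$ that is $2w$ levels below $y$, choose a leaf $t_u\in T_u$. Let $\rho_u=\pi_{e_t+e_{t_u}}$, acting as the identity on numbers. It is an isomorphism $A_{\gamma+e_{t_u}}\to A_{\gamma+e_t}$, and it fixes $\bar a$ by Lemma 3.9.

Let $Z(\bar c)$ be the set of nodes of $T_y$ over which a tuple $\bar c$ has a state. If $Z(\bar c)\cap T_u=\emptyset$, the induction hypothesis at $u$ gives, for subformulas $\theta$ of depth at most $q-1$,
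$$A_\gamma\models\theta(\bar a,\bar c)\iff A_{\gamma+e_{t_u}}\models\theta(\bar a,\bar c)\iff A_{\gamma+e_t}\models\theta(\bar a,\rho_u\bar c).\tag{2}$$

*Counting and quantifiers.* By Lemma 4.7 with $n=0$, choose a node $u(\bar c)$, depending only on $Z(\bar c)$, whose subtree avoids $Z(\bar c)$. Each $\rho_u$ permutes the states over each node. Hence $\bar c\mapsto\rho_{u(\bar c)}\bar c$ is a bijection on tuples. By (2), the two systems have equally many witnesses.

*Transitive closure.* Let $\bar c_0,\dots,\bar c_{n+1}$ be a witness in $A_\gamma$ with at least one step. Apply Lemma 4.7 to the sets $Z_i=Z(\bar c_i\bar c_{i+1})$. By (2),
$$A_{\gamma+e_t}\models\theta(\bar a,\rho_{u_i}\bar c_i,\rho_{u_i}\bar c_{i+1})\qquad(0\le i\le n).$$

For $i<n$, the route from $t_{u_i}$ to $t_{u_{i+1}}$ lies within $T_{u_i}$, $T_{u_{i+1}}$ and the route from $u_i$ to $u_{i+1}$. It therefore avoids $Z_i\cap Z_{i+1}$, which contains $Z(\bar c_{i+1})$. Lemma 3.9 gives
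$$\rho_{u_i}\bar c_{i+1}=\rho_{u_{i+1}}\bar c_{i+1}.$$

So the transformed steps join up. The endpoints belong to $\bar a$ and are fixed. We obtain a witness in $A_{\gamma+e_t}$, and the converse is symmetric. This proves the claim.

Given $\varphi$, choose suitable $w,q$ and put $h=2wq+1$. Let $y$ be a child of the root, and take the initial state $(\mathrm{root},0,0)$. By the claim, $A_0$ and $A_{e_t}$ agree on $\varphi$. Only the latter has $\mathsf{Par}^c$. Proposition 4.6 gives the strict inclusion. ∎

### Proof of Theorem 4.9

Put $K=3k$.

*The circuit.* Free groups are residually finite. So there is a finite group $\Gamma$ with elements $\alpha,\beta$ such that no nonempty reduced word in them of length at most $4K$ equals $1$. Take the circuit on $\Gamma\times\{0,\dots,L\}$ with inputs
$$(g,i)0=(g\alpha,i-1),\qquad(g,i)1=(g\beta,i-1)\qquad(i\ge1).$$
The second coordinate is the *level*. The system $A_0$ has at most $4|\Gamma|(L+1)$ states.

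A *gate* is a triple $\{y,y0,y1\}$. Consider the bipartite incidence graph of nodes and gates. Label the three edges at each gate by $1,\alpha,\beta$. Distinct edges at a node have distinct labels.

A cycle through $m$ gates thus projects to a non-backtracking closed walk in the graph with two vertices and three parallel edges. It gives a nontrivial element of the free group, of length at most $2m$, that vanishes in $\Gamma$. Hence any set of at most $2K$ gates spans a forest.

Let $\partial G$ be the symmetric difference of the gates in a set $G$. Suppose that $1\le|G|\le2K$, and that the forest has $p\ge1$ components. It has $3|G|$ edges and $2|G|+p$ circuit nodes. At least $|G|+2p$ of these nodes therefore have degree one, so
$$|\partial G|\ge|G|+2.\tag{3}$$

*Sound shifts.* For a set $S$ of at most $K$ nodes, put
$$\Lambda(S)=\{\partial G:\ |G|\le K,\ \partial G\subseteq S\}.$$
By (3), this family is closed under symmetric difference. Call $\delta\colon S\to\{0,1\}$ *sound* if it sums to zero on every member of $\Lambda(S)$. Restrictions of sound maps are sound.

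If $|S|<K$, a sound map extends to any further node $x$, as follows.

- If no member of $\Lambda(S\cup\{x\})$ contains $x$, put $\delta(x)=0$.
- Otherwise choose such a member $\partial G$. We may take $G$ connected, since $\partial G$ is the disjoint union of the boundaries of its components. Define $\delta(x)$ so that the sum over $\partial G$ is zero. Any other member containing $x$ differs from $\partial G$ by a member of $\Lambda(S)$, so the extension is sound.

If $\delta(x)=1$, then another node of $\partial G$ has shift $1$. Since $G$ is connected, that node is within $K$ levels of $x$. Thus one extension lowers the least level with a nonzero shift by at most $K$.

*The game.* We use the bijective $k$-pebble game. If Duplicator survives $q$ rounds, the starting positions agree on all $C^k$ formulas of rank at most $q$ [11].

A state over an inner node $y$ *touches* $y,y0,y1$, and a state over a leaf touches that leaf. Duplicator maintains a sound map $\delta$ on the at most $K$ nodes touched by the pebbles in the first copy of $A_0$. The pebbles in the second copy are obtained by the formulas for $\pi_\delta$, with $\delta$ in place of $\hat\delta$.

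Soundness gives $\delta(y)=\delta(y0)+\delta(y1)$ at every pebbled inner node. So this correspondence preserves equalities and transitions in both directions. It preserves propositions as long as $\delta$ vanishes on level $0$.

Start with the states $(y,0,0)$ and $(y,1,0)$, where $y$ has level $L$. The corresponding shift is $\delta(y)=\delta(y0)=1$ and $\delta(y1)=0$. It is sound, because (3) shows that the gate itself is the only nonempty member of $\Lambda(\{y,y0,y1\})$.

When a pebble is lifted, Duplicator restricts $\delta$ to the nodes still touched. For each circuit node separately, she extends $\delta$ to the nodes touched by its states. This determines a permutation of the states over that node. Together these permutations form her bijection.

Whichever state is pebbled, the invariant is restored, and the least nonzero level falls by at most $3K$. She therefore survives $q$ rounds when $L=3Kq+2$.

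Exactly one of the two starting states has $\mathsf{Par}$. Since $\Gamma$ depends only on $k$, the number of states is $O(q)$. This proves the linear lower bound. The last assertion follows from Proposition 4.6 and Section 2.1. ∎

### Proof of Proposition 4.10

The *observation* at a state consists of its propositions and its enabled actions. For a word $w$, let $B_x(w)$ be the observation reached from $x$ along $w$, or $\bot$ if $w$ cannot be executed. In a deterministic system, $x\sim y$ iff $B_x=B_y$.

Order words by length and then lexicographically, and fix an order on observations. Comparing $B_x$ and $B_y$ at their first difference linearly orders the bisimilarity classes. The first differing word is executable from both states and has length less than $n^2$.

Let $D(x,y,m)$ say that some word of length $m$ leads from $(x,y)$ to a pair with different observations. A closure with a counter, coded by two number variables, defines $D$. So bisimilarity is definable, as is the least $m$ with $D(x,y,m)$.

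Starting from this triple, repeatedly follow the least action whose target pair satisfies $D$ with the counter decreased by one. Compare observations when the counter reaches zero. This closure defines the order on classes.

We have thus interpreted, in FO(TC+C), an ordered copy of the bisimulation quotient. On that copy the given NL property is definable in FO(TC). Translating the formula back, with equality read as bisimilarity, defines the property on the original system, because the property is invariant. ∎
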